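# The number of generators of rings of Siegel–Jacobi forms of bounded relative index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botero, Burgos Gil, Holmes and de Jong showed that the Siegel–Jacobi forms of degree $g$ with fixed or bounded ratio of index to weight need infinitely many generators. We count these generators. For every finite index subgroup of $\mathrm{Sp}(2g,\mathbb Z)$, a minimal generating set has asymptotically $cL^{g(g-1)/2+1}$ elements of weight at most $L$, with $c>0$. Our error term has the optimal exponent. For $g=1$ we also find exact counts in large weight. The main tools are Skoda's division theorem and Diophantine approximation.

## 1. Introduction

The Siegel modular forms for a finite index subgroup $\Gamma\subset\mathrm{Sp}(2g,\mathbb Z)$ make up a finitely generated algebra. Their counterparts on the universal abelian variety are the Siegel–Jacobi forms, studied by Eichler and Zagier [EZ] for $g=1$ and by Ziegler [Zi] in general. We write $J_{w,M}(\Gamma)$ for the space of such forms of weight $w$ and index $M$.

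Eichler and Zagier observed that the ring of all Jacobi forms is not finitely generated. Runge [Ru, Theorem 5.5] asserted that a suitable bound on $M/w$ restores finite generation. Botero, Burgos Gil, Holmes and de Jong [BBHJ] refuted this for neat $\Gamma$, by showing that the b-divisor of the invariant metric is not Cartier. Their argument does not say how many generators are needed, or in which weights, and we know of no later work that does.

### 1.1. Statement of the main result

Fix positive integers $g,k,m$ and a finite index subgroup $\Gamma$. Let $R$ be one of the rings
$$\bigoplus_{\ell\ge0}J_{\ell k,\ell m}(\Gamma),\qquad \bigoplus_{kM\le mw}J_{w,M}(\Gamma),$$
and let $R_+$ be its ideal of positive weight. Elements of $R_+^2$ are called *decomposable*. Every minimal homogeneous generating set has $\operatorname{gen}(w,M)=\dim(R_+/R_+^2)_{w,M}$ elements of bidegree $(w,M)$. Put
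$$\mathcal N(L)=\sum_{w\le L}\sum_M\operatorname{gen}(w,M),\qquad \beta=\frac{g(g-1)}2,\qquad d=\frac{g(g+3)}2 .$$
The main theorem of [BBHJ] says that $\mathcal N(L)\to\infty$. For the first ring, their dimension formula gives $\mathcal N(L)\ll L^{d+1}$. The true exponent is smaller by $2g$.

**Theorem 1** (Theorem 5.3). *For either ring there is a constant $c>0$ such that*
$$\mathcal N(L)=c\,L^{\beta+1}+O\big(L^{\beta+1/2}\log L\big).$$
*The error term is not $o(L^{\beta+1/2})$.*

The constant $c$ is a finite sum over classes of binary quadratic forms. The upper bound rests on the following criterion.

**Theorem 2** (Theorem 3.4). *There is a constant $C=C(g,m)$ with the following property. Let $f\in R$ be homogeneous of index at least $C$. Suppose that, for every $(g+1)\times(g+1)$ matrix occurring in a Fourier expansion of $f$ at a cusp, the principal minors of size at least two that involve the last row exceed $C$. Then $f$ is decomposable.*

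The use of Skoda's theorem [Sk] to generate section rings is due to Siu [Si]. We apply it to a family of theta functions that grows with the index of $f$, and we check its hypothesis with Minkowski's convex body theorem.

### 1.2. Exact formulae in degree one

For $g=1$ we can locate the generators. The simplest case is as follows.

**Theorem 3** (Theorem 6.1 and Example 6.2). *Let $k\ge4$ be even and $R=\bigoplus_\ell J_{\ell k,\ell}(\mathrm{SL}_2(\mathbb Z))$. For all large $\ell$,*
$$\operatorname{gen}(\ell k,\ell)=\tfrac12\#\{x\bmod\ell : x^2+x+1\equiv0\}+\tfrac12\varphi(\sqrt\ell),$$
*where $\varphi$ is Euler's function and the last term is omitted if $\ell$ is not a square.*

For $g\ge2$ we do not obtain an exact formula in individual weights.

### 1.3. Outline of the paper

Section 2 fixes notation and recalls the $L^2$ estimates. Section 3 proves the division theorem. Section 4 constructs forms with prescribed leading Fourier–Jacobi coefficients. Section 5 proves Theorem 1, and Section 6 treats degrees one and two.

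## 2. Basic definitions

We write $\mathbf e(x)=e^{2\pi ix}$ and $S[U]=U^tSU$. Symmetric matrices are identified with quadratic forms, and $Y[v]$ is the value of $Y$ at a vector $v$. In pointwise estimates, implied constants may depend on the functions being estimated. In counting estimates they are independent of weight and index.

### 2.1. Siegel–Jacobi forms

Let $\Gamma_g=\mathrm{Sp}(2g,\mathbb Z)$, with principal congruence subgroups $\Gamma_g[N]$. The stabilizer of the basis vector $e_{g+1}$ in $\Gamma_{g+1}$ is the Jacobi group $\Gamma_g\ltimes H^{(g,1)}_{\mathbb Z}$. Put $\widetilde\Gamma=\Gamma\ltimes H_{\mathbb Z}^{(g,1)}$.

We identify a function $f(Z,W)$ of index $M$ on $\mathcal H_g\times\mathbb C^g$ with the function $f(Z,W)\mathbf e(M\tau)$ of $\mathcal Z=\left(\begin{smallmatrix}Z&W^t\\W&\tau\end{smallmatrix}\right)\in\mathcal H_{g+1}$. Then $J_{w,M}(\Gamma)$ consists of the holomorphic functions that are $\widetilde\Gamma$-invariant in weight $w$ and have expansions
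$$f|\gamma=\sum_Sc_\gamma(S)\,\mathbf e(\operatorname{tr}S\mathcal Z),\qquad S=\begin{pmatrix}T&\mathbf r^t\\ \mathbf r&M\end{pmatrix}\ge0,$$
for all $\gamma\in\Gamma_g$. The matrices $S$ with some $c_\gamma(S)\neq0$ are the *exponents* of $f$. They are permuted by $S\mapsto S[U]$ when $U\in\mathrm{GL}(g+1,\mathbb Z)$ fixes the last basis vector. Cusp forms are the forms whose exponents are definite. For $M>0$ we put $S^\sharp=T-\mathbf r^t\mathbf r/M$. In degree zero, the spaces of forms and of cusp forms are $\mathbb C$ in each weight $w\ge0$.

Fix $N\ge3$ as follows. If $g\ge2$, we require $\Gamma_g[N]\subset\Gamma$, which is possible by [BMS]. If $g=1$, we require that $\Gamma$ contain all $\Gamma_1$-conjugates of $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$. Exponents are then quadratic forms with coefficients in $\frac1N\mathbb Z$.

### 2.2. Fourier–Jacobi coefficients

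Let $1\le r\le g$ and let $Q$ be symmetric of size $r+1$. We denote by $f_Q$ the part of the Fourier series of $f$ in which $S$ has lower right block $Q$. For $r=1$ and $M>0$ we write
$$Q(\xi,\eta)=M(\eta-x_Q\xi)^2+Q^\sharp\xi^2,\qquad M=M_Q .$$
Here $Q^\sharp=\det Q/M$ is the last diagonal entry of $S^\sharp$. The group $\mathrm{GL}(g,\mathbb Z)$ is transitive on primitive vectors. Hence an invariant holomorphic function of positive index is a Siegel–Jacobi form if and only if all $(f|\gamma)_Q$ with $Q^\sharp<0$ vanish. It is a cusp form if and only if those with $Q^\sharp\le0$ vanish.

Let $\mathcal J_r\subset\Gamma_{g+1}$ be the pointwise stabilizer of $e_{g+1-r},\dots,e_{g+1}$, and put $\mathcal J_r[N]=\mathcal J_r\cap\Gamma_{g+1}[N]$. For $\mathcal J_r[N]\subset H\subset\mathcal J_r$, let $B_{w,Q}(H)$ be the space of Jacobi forms of degree $g-r$, weight $w$ and matrix index $Q$ for $H$, viewed as functions of $\mathcal Z$. Then $(f|\gamma)_Q\in B_{w,Q}(\mathcal J_r\cap\gamma^{-1}\widetilde\Gamma\gamma)$. The cusp forms $B^0_{w,Q}(H)$ are those whose exponents all have rank $g-r+\operatorname{rk}Q$. We use the following standard facts; see [Zi].

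**(F1)** Each $U\in\mathrm{GL}(r+1,\mathbb Z)$ gives an isomorphism $B_{w,Q}(H)\to B_{w,Q[U]}(U^{-1}HU)$, compatible with products and cusp forms. It normalizes $\mathcal J_r[N]$. If $U\equiv1\bmod N$, it also normalizes $H$.

**(F2)** For fixed $Q$, the module $\bigoplus_wB_{w,Q}(H)$ over the ring of modular forms for $\Gamma_{g-r}$ is finitely generated and torsion free. Indeed, the theta decomposition embeds it in a finite sum of modules of modular forms. In particular, $\dim B_{w,Q}(H)\ll w^{(g-r)(g-r+1)/2}$.

**(F3)** Let $Q=\mu\,l^tl$, where $l$ is a primitive integral row vector. We call $\mu\in\frac1N\mathbb Z$ the *content* of $Q$. Write $\mathcal Z=\left(\begin{smallmatrix}Z'&\mathbf z^t\\ \mathbf z&\boldsymbol\tau\end{smallmatrix}\right)$ with $Z'\in\mathcal H_{g-r}$. Every $\phi\in B_{w,Q}(H)$ has the form
$$\phi=\phi^*(Z',l\mathbf z/N)\,\mathbf e(\operatorname{tr}Q\boldsymbol\tau),\qquad\phi^*\in J_{w,N^2\mu}(\Gamma_{g-r}[N]),$$
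and $\phi$ is a cusp form if and only if $\phi^*$ is.

**(F4)** We have $\dim J_{w,M}(\Gamma)\ll L^d$ for $w,M\le L$. For $w=M$ this follows from [BBHJ, Section 7]. The general case reduces to this one on multiplying by an Eisenstein series [Zi, Theorem 2.1].

### 2.3. The invariant metric

Put $Y=\operatorname{Im}Z$ and $\operatorname{Im}W=\lambda Y$. For $f$ of weight $w$ and index $M$, set
$$|f|_*=|f(Z,W)|e^{-2\pi MY[\lambda]},\qquad\|f\|=|f|_*(\det Y)^{w/2}.$$
The second expression is the invariant metric on the line bundle $\mathcal L_{w,M}$ of Siegel–Jacobi forms. Its curvature is $w\omega_1+M\omega_2$, where $\omega_1=-i\partial\bar\partial\log\det Y$ and $\omega_2=4\pi i\partial\bar\partial Y[\lambda]$ are semipositive [BBHJ, Section 4.3].

The form $\omega=\omega_1+\omega_2$ is a homogeneous Kähler metric, so it is complete. For neat $\Gamma$, the manifold $\widetilde\Gamma\backslash(\mathcal H_g\times\mathbb C^g)$ has dimension $d$, finite volume and canonical bundle $\mathcal L_{g+2,0}$. Integrals of invariant functions are taken over such quotients.

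Let $\mathcal F$ be Siegel's fundamental domain. Fix $0<c_0<1$ such that on $\mathcal F$, in all degrees up to $g$,
$$Y\ge c_0I,\qquad c_0Y\le\operatorname{diag}(Y_{11},\dots,Y_{gg})\le c_0^{-1}Y.\tag{2.1}$$
The term of exponent $S$ in $f|\gamma$ contributes at most $|c_\gamma(S)|\exp(-2\pi(\operatorname{tr}(S^\sharp Y)+MY[\lambda+\mathbf r/M]))$ to $|\cdot|_*$. By periodicity we may take $\lambda\in[0,1]^g$. We use half of the exponential for absolute convergence at $c_0I/2$. This gives
$$\big|f|\gamma\big|_*\ll\exp\big(-\pi\min_S\operatorname{tr}(S^\sharp Y)\big)\qquad\text{on }\mathcal F\times\mathbb C^g,\tag{2.2}$$
where $S$ runs over the exponents of $f$.

The Hodge norm of $v=(v_1,v_2)\in\mathbb R^{2g}$ is given by $|v|_Z^2=Y^{-1}[v_1-(\operatorname{Re}Z)v_2]+Y[v_2]$. It satisfies $|\gamma v|_{\gamma Z}=|v|_Z$ and $|\langle v,v'\rangle|\le|v|_Z|v'|_Z$. From now on, $Z'$ and $Y'$ denote the upper left blocks of size $g-1$. Put
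$$t(Z)=\max_{0\ne v\in\mathbb Z^{2g}}|v|_Z^{-2},\qquad t_0(Z)=|e_g|_Z^{-2}=\frac{\det Y}{\det Y'},$$
with $t(Z')=0$ if $g=1$. The function $t$ is $\Gamma_g$-invariant, and $t\asymp\operatorname{tr}Y$ on $\mathcal F$. The norm induced on $e_g^\perp/\mathbb Re_g$ is $|\cdot|_{Z'}$. According to whether $\langle v,e_g\rangle$ vanishes or not, we obtain
$$|v|_Z^2\ge\min\big(1/t(Z'),\,t_0\big)\qquad(v\in\mathbb Z^{2g}\setminus\mathbb Ze_g).\tag{2.3}$$

Let $Q$ be binary and let $\phi$ have matrix index $Q$. Its invariant norm in degree $g-1$ is $\|\phi\|_Q=|\phi(\mathcal Z)|e^{2\pi\operatorname{tr}(Q\mathcal Y)}(\det Y')^{w/2}$, where $\mathcal Y$ is the Schur complement of $Y'$ in $\operatorname{Im}\mathcal Z$. This norm depends only on $(Z',\mathbf z)$ and is compatible with (F1). Since $\mathcal Y(\xi,\eta)=t_0(\xi+\lambda_g\eta)^2+(\operatorname{Im}\tau-Y[\lambda])\eta^2$, we have
$$\|\phi\|=\|\phi\|_Q\;t_0^{w/2}\,e^{-2\pi t_0Q(1,\lambda_g)}.\tag{2.4}$$
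If $\phi\in B^0_{w,Q}(H)$, then the argument for (2.2) gives
$$\|\phi\|_Q\ll e^{-\epsilon_Qt(Z')}.\tag{2.5}$$
Here $\epsilon_Q>0$ depends only on $g$, $N$ and the $\mathrm{GL}(2,\mathbb Z)$-class of $Q$. Indeed, the Schur complements that replace $S^\sharp$ are definite, with denominators bounded in terms of these data. In rank one we first apply (F3).

**Lemma 2.1.** *There is a smooth $\Gamma_g$-invariant function $\psi$ on $\mathcal H_g$ with $i\partial\bar\partial\psi\ge-\omega_1$ and $-\psi\asymp t$.*

*Proof.* By ampleness on the Satake compactification, there are finitely many cusp forms $\chi_i$ for $\Gamma_g$, of one weight $w'$, without common zero in $\mathcal H_g$. Let $\psi$ be $\frac1{w'}\log\sum\|\chi_i\|^2$ minus a large constant. The curvature bound is clear, and the decay of cusp forms gives $-\psi\gg t$.

Cover a smooth toroidal compactification of $\Gamma_g[3]\backslash\mathcal H_g$ by finitely many small charts, each with boundary $z_1\cdots z_n=0$; see [BBHJ, Section 5.2]. Up to $\Gamma_g$, on such a chart $Y=Y_0+\sum y_j\Omega_j$ with $y_j=-\frac1{2\pi}\log|z_j|$. Here $Y_0$ stays in a compact set of definite matrices, and the $\Omega_j\geq0$ are rational and nonzero. The Nullstellensatz bounds $\sum|\chi_i|$ below by a multiple of a power of $|z_1\cdots z_n|$. Hence $-\psi\ll1+\sum y_j$. A nonzero integral vector $v_1$ in the image of $\Omega_j$ satisfies $Y^{-1}[v_1]\ll1/y_j$, so $y_j\ll t$. ∎

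### 2.4. $L^2$ estimates

We use the theorems of Hörmander–Andreotti–Vesentini and of Skoda in the following form [De, Chapter VIII, §§4 and 9].

**Theorem 2.2.** *Let $(\mathcal X,\omega)$ be a complete Kähler manifold of dimension $d$, and let $\mathcal L$ be a line bundle with a smooth hermitian metric.*

1. *If $i\Theta(\mathcal L)\ge\epsilon\omega$ with $\epsilon>0$, then every square integrable $\bar\partial$-closed $\mathcal L$-valued $(d,1)$-form equals $\bar\partial u$ for a square integrable $u$.*
2. *Let $s\colon\mathcal E\to\mathcal G$ be a surjection from an orthogonal sum of semipositive line bundles to a hermitian line bundle. Assume $i\Theta(\mathcal L)\ge(d+1)\,i\Theta(\mathcal G)$. If $f\in H^0(K_{\mathcal X}\otimes\mathcal G\otimes\mathcal L)$ satisfies $\int|f|^2|s|^{-2(d+2)}<\infty$, then $f=s(h)$ for some $h\in H^0(K_{\mathcal X}\otimes\mathcal E\otimes\mathcal L)$ with $\int|h|^2|s|^{-2(d+1)}<\infty$.*

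Let $\Omega$ be the nonempty open set of points $(Z,W)$ with $t(Z')<2$ and $t_0>3$.

**Lemma 2.3.** *Let $u$ be a $\widetilde\Gamma$-invariant function of weight $w$ and positive index, with $\int\|u\|^2e^{\epsilon t}<\infty$ for some $\epsilon>0$. If $u|\gamma$ is holomorphic on $\Omega$, then $(u|\gamma)_Q=0$ on $\Omega$ for every binary $Q$ with $4\pi Q^\sharp<\epsilon$.*

*Proof.* Consider the part of $\Omega$ where $(Z',\mathbf z)$ lies in a small ball, $\operatorname{Re}Z_{gg}\in[0,N]$, $\operatorname{Re}W_g\in[0,1]$ and $|\lambda_g-x_Q|\le1$. There $Z$ lies in a Siegel set, and $\lambda$ and $\operatorname{Re}W$ are bounded. So this region meets each orbit in boundedly many points.

Since $t\ge t_0$, Parseval's identity in $\operatorname{Re}Z_{gg}$ and $\operatorname{Re}W_g$ shows that $\|(u|\gamma)_Q\|^2e^{\epsilon t_0}$ is integrable on the region. By (2.4), its integral contains the factor
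$$\iint t_0^{\,w-g-1}e^{t_0(\epsilon-4\pi Q(1,\lambda_g))}\,dt_0\,d\lambda_g=\infty .$$
Hence $(u|\gamma)_Q$ vanishes on the ball. ∎

## 3. Division of Siegel–Jacobi forms

### 3.1. A pointwise criterion

**Lemma 3.1.** *Let $s_i\in J_{w_i,M_i}(\Gamma)$ be finitely many forms without common zero. Put $w_*=\max w_i$ and $M_*=\max M_i$. Let $f\in J_{w,M}(\Gamma)$, with $w\ge(d+2)w_*+g+3$ and $M>(d+2)M_*$. Suppose that*
$$\|f\|\ll e^{-\epsilon t}\max_i\|s_i\|^{d+2}$$
*for some $\epsilon>0$. Then $f=\sum s_ih_i$ with $h_i\in J^{\rm cusp}_{w-w_i,M-M_i}(\Gamma)$.*

*Proof.* We may pass to $\Gamma\cap\Gamma_g[3]$ and average the $h_i$ afterwards. Apply Theorem 2.2(2) to
$$\mathcal E=\bigoplus_i\mathcal L_{w_*-w_i,M_*-M_i},\qquad\mathcal G=\mathcal L_{w_*,M_*},\qquad\mathcal L=\mathcal L_{w-w_*-g-2,M-M_*},$$
with the metric of $\mathcal L$ multiplied by $e^{-\delta\psi}$. By Lemma 2.1, the curvature and integrability hypotheses hold for small $\delta>0$. The norms $\|s_i\|$ grow at most polynomially in $t$. Hence $\int\|h_i\|^2e^{\epsilon't}<\infty$ for some $\epsilon'>0$. By Lemma 2.3, the $h_i$ are cusp forms. ∎

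### 3.2. Theta systems

**Definition 3.2.** A *theta system* of degree $g$ is a finite family $\theta_i\in J_{\kappa,\kappa}(\Gamma_g)$, with $\kappa>0$, such that
$$\max_i|\theta_i|_*\gg\exp\Big(-2\pi\kappa\min_{p\in\mathbb Z^g}Y[\lambda+p]\Big)\qquad\text{for }Y\ge c_0I.$$

In particular, $\max_i|\theta_i(Z,0)|\gg1$ in this region. Passing to the limit in the inequality shows that the forms
$$\theta_i'(Z',W')=\lim_{y\to\infty}\theta_i\big(\operatorname{diag}(Z',iy),(W',0)\big)$$
are a theta system of degree $g-1$.

**Lemma 3.3.** *Theta systems exist.*

*Proof.* Choose an even $n>0$ with $\sum_{0\neq v\in\mathbb Z^g}e^{-\pi c_0(n^2-n)|v|^2}\le\frac12$. Consider the theta functions
$$\vartheta_{a,b}(Z,W)=\sum_{v\in\mathbb Z^g}\mathbf e\big(\tfrac12Z[v+a]+(v+a)(W+b)^t\big),\qquad a,b\in\tfrac1n\mathbb Z^g .$$
By the theta transformation formula [Ig], the powers $\vartheta_{a,b}^{8n^2}$ depend only on $(a,b)\bmod\mathbb Z^{2g}$. They are permuted by $\widetilde\Gamma_g$ acting in weight and index $4n^2$. Their $i$-th elementary symmetric function therefore lies in $J_{4n^2i,4n^2i}(\Gamma_g)$. Raise these functions to powers $\theta_i$ of a common weight $\kappa$. The roots of a monic polynomial are bounded in terms of its coefficients, so $\max|\theta_i|\gg\max|\vartheta_{a,b}|^{2\kappa}$.

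By periodicity, we may assume that $Y[\lambda]\le Y[\lambda+v]$ for all $v\in\mathbb Z^g$. The mean of the $\vartheta_{0,b}$ is $\sum_v\mathbf e(\frac12n^2Z[v]+nvW^t)$. Its term of index $v$ has modulus at most $e^{-\pi(n^2-n)Y[v]}$, and the term $v=0$ is $1$. Thus $\max_b|\vartheta_{0,b}|\ge\frac12$, and $\max|\theta_i|\gg1$ as required. ∎

### 3.3. The division theorem

We call $f$ *$C$-deep* if $(f|\gamma)_Q=0$ for all $\gamma\in\Gamma_g$ and all $Q$ of size $2,\dots,g+1$ with $\det Q\le C$. Permuting the first $g$ coordinates shows that this is the condition on minors in Theorem 2.

Fix a theta system. For positive integers $a,b,n$, put
$$s_{n,i,j}=\theta_i(Z,anW)\,\theta_j(Z,0)^{bn^2-1}\in J_{\kappa bn^2,\;\kappa a^2n^2}(\Gamma_g).$$

**Theorem 3.4.** *There is a constant $C$, depending only on $a$ and the theta system, with the following property. Let $f\in J_{w,M}(\Gamma)$ be $C$-deep, with $M\ge C$ and $w/b\ge M/a^2$. Then $f=\sum s_{n,i,j}h_{n,i,j}$, where the $h_{n,i,j}$ are cusp forms for $\Gamma$ of weight at least $w/2$ and index at least $M/2$.*

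*Proof.* In degree zero some $\theta_i$ is a nonzero constant, and we divide by $s_{1,i,i}$. So let $g\ge1$. Put
$$c_1^2=\frac{c_0^2}{4\kappa(d+2)},\qquad C=\frac{2(d+2)\kappa a^2}{c_1^{2g}},\qquad K^2=\frac M{2(d+2)\kappa a^2}.$$
We apply Lemma 3.1 to the $s_{n,i,j}$ with $n\le K$. For this family $(d+2)M_*\le M/2$ and $(d+2)w_*\le w/2$. Also $w/2\ge g+3$. On $\mathcal F\times\mathbb C^g$ we have
$$\max\|s_{n,i,j}\|\gg\exp\Big(-2\pi\kappa\min_{1\le n\le K,\ p\in\mathbb Z^g}Y[an\lambda+p]\Big).\tag{3.1}$$
In particular, the family has no common zero.

Fix a point of $\mathcal F\times\mathbb C^g$, and let $S$ be an exponent of $f$ that minimizes $\operatorname{tr}(S^\sharp Y)$. Let $u_1,\dots,u_g$ be the diagonal entries of $S^\sharp$. For every nonempty $I\subset\{1,\dots,g\}$, Hadamard's inequality gives
$$M\prod_{i\in I}u_i\ \ge\ M\det(S^\sharp)_I\ =\ \det S_{I\cup\{g+1\}}\ >\ C.$$
Put $\delta_i=\min(\frac12,c_1\sqrt{u_i})$. Since $c_1<\frac12$ and $M\ge C$, we obtain
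$$K\prod_i\delta_i\ge Kc_1^g\sqrt{C/M}=1.$$
By Minkowski's theorem there is a nonzero $(n,p)\in\mathbb Z\times\mathbb Z^g$ with $|n|\le K$ and $|an\lambda_i+p_i|\le\delta_i$ for all $i$. As $\delta_i<1$, we have $n\neq0$, and we may take $n>0$. By (2.1),
$$Y[an\lambda+p]\le c_0^{-1}c_1^2\sum_iY_{ii}u_i\le\frac{\operatorname{tr}(S^\sharp Y)}{4\kappa(d+2)}.$$
Combining this with (2.2) and (3.1) gives, for every $\gamma\in\Gamma_g$,
$$\frac{\|f|\gamma\|}{\max\|s_{n,i,j}\|^{d+2}}\ll(\det Y)^{w/2}e^{-\frac\pi2\operatorname{tr}(S^\sharp Y)}.$$
Finally, $\operatorname{tr}(S^\sharp Y)\ge c_0(C/M)\operatorname{tr}Y$. So the right side is $O(e^{-\epsilon t})$ for some $\epsilon>0$, and Lemma 3.1 applies. ∎

From now on, $s_{n,i,j}$ refers to the choice $(a,b)=(m,km)$. Its bidegree is $\kappa mn^2(k,m)$. For $f\in R$, both $s_{n,i,j}$ and $h_{n,i,j}$ then lie in $R_+$. This proves Theorem 2.

**Lemma 3.5.** *Fix $C$ and $1\le r\le g$. Consider the conditions $(f|\gamma)_Q=0$, for all $\gamma$ and all $Q$ of size $r+1$ with $0<\det Q\le C$. For $w\ge1$ they define a subspace of $J_{w,M}(\Gamma)$ of codimension at most $\nu_r(M)\,w^{(g-r)(g-r+1)/2}$, where $\sum_{M\le X}\nu_r(M)\ll X^{(r+1)/2}$.*

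*Proof.* By Hermite's finiteness theorem, $Q=Q_0[U]$ with $Q_0$ in a finite set and $U\in\mathrm{GL}(r+1,\mathbb Z)$. The conditions attached to $Q$, taken over all $\gamma$, depend only on $Q_0$ and the last column $v$ of $U$. We have $Q_0[v]=M$, and there are $O(X^{(r+1)/2})$ nonzero vectors with $Q_0[v]\le X$. Now apply (F1) and (F2). ∎

## 4. Extension from the boundary

### 4.1. Slots

Let $P\subset\Gamma_g$ be the stabilizer of $\{\pm e_g\}$, and let $\mathcal C$ be a set of representatives of $\Gamma\backslash\Gamma_g/P$. For $\gamma\in\mathcal C$, put
$$P_\gamma=(\gamma^{-1}\Gamma\gamma\cap P)\ltimes H^{(g,1)}_{\mathbb Z},\qquad H_\gamma=P_\gamma\cap\mathcal J_1.$$
We abbreviate $B_{w,Q}(H_\gamma)$ to $B_{w,Q}$. Let $N_\gamma\mid N$ be the least positive integer such that $Z_{gg}\mapsto Z_{gg}+N_\gamma$ lies in $\gamma^{-1}\Gamma\gamma$. The binary coefficients of $f|\gamma$ are indexed by the monoid
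$$\Lambda_\gamma=\{a_0\xi^2+a_1\xi\eta+M\eta^2\ge0\ :\ a_0\in N_\gamma^{-1}\mathbb Z,\ a_1,M\in\mathbb Z\}.$$

An element $\sigma\in P_\gamma$ maps $B_{w,Q}$ to $B_{w,Q\sigma}$. This action preserves $M_Q$ and $Q^\sharp$, and it moves $x_Q$ by a map $x\mapsto\pm x+j$ with $j\in\mathbb Z$. Its kernel is $H_\gamma$, and all translations occur. Put $\iota_\gamma=2$ if reflections occur, and $\iota_\gamma=1$ otherwise. Let $P_{\gamma,Q}$ be the stabilizer of $Q$. We call $Q$ *regular* if $2x_Q\notin\mathbb Z$. In that case $P_{\gamma,Q}=H_\gamma$.

**Definition 4.1.** A *slot* is a pair $(\gamma,Q)$ with $\gamma\in\mathcal C$, $Q\in\Lambda_\gamma$ and $M_Q>0$, taken up to the action of $P_\gamma$. The *coefficient* of $f$ at this slot is $(f|\gamma)_Q$. The slot is *degenerate* if $\det Q=0$, and *definite* otherwise.

If $M_i=M_{Q_i}>0$ for $i=1,2$, then
$$(Q_1+Q_2)^\sharp=Q_1^\sharp+Q_2^\sharp+\frac{M_1M_2}{M_1+M_2}\,(x_{Q_1}-x_{Q_2})^2.\tag{4.1}$$

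### 4.2. Prescribing a coefficient

The next result plays the role of the Klingen–Eisenstein series of [Zi, Du]. It also applies to definite slots.

**Proposition 4.2.** *Let $(\gamma,Q)$ be a slot with $M_Q=M$. There is an $\epsilon>0$, depending only on $\Gamma$ and the $\mathrm{GL}(2,\mathbb Z)$-class of $Q$, with the following property. Let $w\ge g+3$, and let $\phi\in B^0_{w,Q}$ be $P_{\gamma,Q}$-invariant. Then there is an $f\in J_{w,M}(\Gamma)$ such that, for all $\gamma'\in\mathcal C$ and $Q'^\sharp\le\epsilon$,*
$$(f|\gamma')_{Q'}=\begin{cases}\phi|\sigma&\text{if }\gamma'=\gamma\text{ and }Q'=Q\sigma\text{ with }\sigma\in P_\gamma,\\0&\text{otherwise.}\end{cases}$$

We call such an $f$ an *extension* of $\phi$.

*Proof.* By (2.4) and (2.5), the series $F=\sum_{\sigma\in P_{\gamma,Q}\backslash P_\gamma}\phi|\sigma$ converges locally uniformly. It satisfies $\|F\|\ll e^{-\epsilon_Qt(Z')}$ where $2\le t_0\le3$. In that region (2.3) gives $t(Z)\le\max(3,t(Z'))$, so $\|F\|\ll e^{-\epsilon_Qt}$ there.

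Choose a smooth function $\chi$ that equals $0$ on $(0,2]$ and $1$ on $[3,\infty)$. Put
$$\widetilde F=\sum_{\sigma\in P_\gamma\backslash\gamma^{-1}\widetilde\Gamma}\big(\chi(t_0)F\big)|\sigma .$$
The terms correspond to distinct pairs $\pm v=\pm\sigma^{-1}e_g$ in $\mathbb Z^{2g}$, and a term vanishes unless $|v|^2_Z<\frac12$. By a packing argument, there are $O(t^g)$ such vectors. By (2.3), on $\Omega$ the function $\widetilde F|\gamma'$ equals $F$ if $\gamma'=\gamma$, and $0$ otherwise.

The form $\bar\partial\log t_0$ has constant length, because the real group corresponding to $P$ is transitive and multiplies $t_0$ by constants. Hence
$$\|\bar\partial\widetilde F\|\ll t^ge^{-\epsilon_Qt}.$$
By Lemma 2.1 there is a $\delta\in(0,\frac12]$, depending only on $\epsilon_Q$ and $g$, with $\int\|\bar\partial\widetilde F\|^2e^{-\delta\psi}<\infty$. The bundle $\mathcal L_{w-g-2,M}$, with its metric multiplied by $e^{-\delta\psi}$, has curvature at least $\omega/2$. Apply Theorem 2.2(1) for $\Gamma\cap\Gamma_g[3]$ and average. We get a $\widetilde\Gamma$-invariant $u$ with $\bar\partial u=\bar\partial\widetilde F$ and $\int\|u\|^2e^{-\delta\psi}<\infty$.

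The function $f=\widetilde F-u$ is holomorphic, and each $u|\gamma'$ is holomorphic on $\Omega$. Lemma 2.3 shows that $f$ has the stated coefficients, with $\epsilon$ a fixed multiple of $\delta$. In particular, those with $Q'^\sharp<0$ vanish. So $f\in J_{w,M}(\Gamma)$. ∎

### 4.3. Products

Fix $C$ so large that Theorem 3.4 holds both for $(\theta_i)$ with $a=m$ and for $(\theta_i')$ with $a=Nm$. The *jet* of a form is the list of its coefficients at the slots with $\det Q\le C$.

We call $Q\in\Lambda_\gamma$ *small* if $0<\det Q\le C$, or if $Q$ has rank one and content at most $C$. The small forms and their nonzero summands in $\Lambda_\gamma$ lie in finitely many $\mathrm{SL}(2,\mathbb Z)$-classes. So one $\epsilon$ serves for all of them in Proposition 4.2.

Within these classes, the forms that are not regular have bounded $M_Q$. Indeed, suppose $2x_Q\in\mathbb Z$. Then either $Q$ has rank one and $M_Q\le4\mu$, or $Q^\sharp\ge1/(4N)$ and $M_Q\le4N\det Q$.

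Let $M_0$ be a large constant, chosen after $C$. In particular, we require that $M_0\ge C$, that $C/M_0\le\epsilon$, that $kM_0/m\ge g+3$, and that forms in these classes with $M_Q\ge M_0$ be regular.

**Lemma 4.3.** *Let $Q=Q_1+Q_2$ be small, with $M=M_Q\ge M_0$ and $0\ne Q_i\in\Lambda_\gamma$. Then $M_i=M_{Q_i}>0$. If $f_i$ is an extension of $\phi_i\in B^0_{w_i,Q_i}$, then the jet of $f_1f_2$ is $\phi_1\phi_2$ at $(\gamma,Q)$ and zero at all other slots.*

*Proof.* If $M_i=0$, then $Q^\sharp\ge1/N$. This contradicts $Q^\sharp\le C/M$.

Assume $M_1\le M_2$. By (4.1) and Proposition 4.2, only the cusp $\gamma$ and pairs $(Q_1\sigma_1,Q_2\sigma_2)$ contribute to the jet. After applying $\sigma_2^{-1}$, consider a contributing pair $(Q_1\sigma,Q_2)$. We claim that $Q_1\sigma=Q_1$.

By (4.1), both $x_{Q_1}$ and $x_{Q_1\sigma}$ lie within $\sqrt{C/(M_1M_2)}<\frac12$ of $x_{Q_2}$. If they differ, then $\sigma$ is a reflection, and their midpoint $x_0$ lies in $\frac12\mathbb Z$. Thus
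$$0<Q_1(1,x_0)\le\frac CM+\frac C{M_2}\le\frac{3C}M .$$
For large $M_0$ this is impossible, because $Q_1(1,x_0)\in\frac1{4N}\mathbb Z$. This proves the claim.

The contributing pairs are therefore the $(Q_1\sigma,Q_2\sigma)$. As $Q$ is regular, only $(Q_1,Q_2)$ has sum $Q$. ∎

**Remark 4.4.** The statement about the jet also holds when $Q_1=0$, $f_1$ is a Siegel modular form and $\phi_1=(f_1|\gamma)_0$. Indeed, the other binary coefficients of $f_1$ raise $Q^\sharp$ by at least $1/N>C/M$.

**Lemma 4.5.** *Let $(w,M)$ be a bidegree of $R$. Let $Q=\mu(q\eta-p\xi)^2\in\Lambda_\gamma$ have content $\mu>C$, with $M=\mu q^2$. Let $\phi\in B^0_{w,Q}$ be $P_{\gamma,Q}$-invariant, and assume that $\phi^*$ is $C$-deep. Then some decomposable form has coefficient $\phi$ at $(\gamma,Q)$ and coefficient zero at all other degenerate slots.*

*Proof.* Apply Theorem 3.4 in degree $g-1$ to $\phi^*$, with $a=Nm$ and $b=kmq^2$. The condition $w/b\ge N^2\mu/a^2$ is the inequality $mw\ge kM$. The forms by which we divide are
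$$\theta_i'(Z',NmnW')\,\theta_j'(Z',0)^{kmq^2n^2-1}.$$
Under (F3), these are the coefficients of $s_{qn,i,j}$ at $Q_n=\kappa m^2n^2(q\eta-p\xi)^2$. To see this, note that the coefficient of $\theta_i$ at $\kappa(\eta-mnp\xi)^2$ is a Heisenberg translate of its coefficient $\theta_i'$ at $\kappa\eta^2$. Therefore
$$\phi=\sum(s_{qn,i,j})_{Q_n}\,h_{n,i,j}.$$
Here the $h_{n,i,j}$ are cusp forms of index $Q-Q_n$, of weight at least $w/2\ge g+3$, for a finite index subgroup of $\mathcal J_1$. After averaging, we may assume that they are $P_{\gamma,Q}$-invariant.

Let $f_{n,i,j}$ be extensions of the $h_{n,i,j}$. By (4.1), a degenerate coefficient of a product is the product of the degenerate coefficients with the same $x_Q$. So $\sum s_{qn,i,j}f_{n,i,j}$ has the required coefficients. ∎

## 5. Proof of the main result

Let $\Sigma$ be the monoid of bidegrees indexing $R$. The *defect* of $(w,M)\in\Sigma$ is $mw-kM\ge0$. For the first ring it is always zero.

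### 5.1. Ranks at the boundary

Choose an even $\kappa'$ such that the ring $A$ of modular forms for $\Gamma_{g-1}$ of weight divisible by $\kappa'$ is generated in weight $\kappa'$. Then $\dim A_w=c_Aw^\beta+O(w^{\beta-1})$ for $\kappa'\mid w$, with $c_A>0$.

For $\gamma\in\mathcal C$, consider the monoid $\Sigma_\gamma=\{(w,Q):Q\in\Lambda_\gamma,\ (w,M_Q)\in\Sigma\}$. To $\alpha=(w,Q)\in\Sigma_\gamma$ we attach vector spaces $B^0_\alpha\subset B_\alpha$ and graded $A$-modules $\mathcal B^0_\alpha\subset\mathcal B_\alpha$.

- If $Q\neq0$, put $B_\alpha=B_{w,Q}$ and $\mathcal B_\alpha=\bigoplus_{w'\equiv w\bmod\kappa'}B_{w',Q}$. The superscript $0$ denotes cusp forms.
- If $Q=0$, put $B_\alpha=B_\alpha^0=\{(F|\gamma)_0:F\in J_{w,0}(\Gamma)\}$ and $\mathcal B_\alpha=\mathcal B_\alpha^0=AB_\alpha$.

For $Q\ne0$, we sum over the decompositions $\alpha=\alpha_1+\alpha_2$ with $\alpha_i\ne0$ to define
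$$D_\alpha=\sum B_{\alpha_1}B_{\alpha_2},\qquad\mathcal D_\alpha=\sum\mathcal B_{\alpha_1}\mathcal B_{\alpha_2},\qquad\rho_\gamma(\alpha)=\operatorname{rank}_A(\mathcal B_\alpha/\mathcal D_\alpha).$$
We define $D^0_\alpha$ and $\mathcal D_\alpha^0$ in the same way from $B^0$ and $\mathcal B^0$.

Put $n_0=Nm\kappa'$ and $\Delta=\Gamma_1[n_0]$. For $U\in\Delta$, the form $Q[U]-Q$ has coefficients in $m\kappa'\mathbb Z$. So $\Delta$ acts additively on $\Sigma_\gamma$ by
$$(w,Q)\mapsto\Big(w+\tfrac km\big(M_{Q[U]}-M_Q\big),\ Q[U]\Big).$$
This action preserves the defect and the class of $w\bmod\kappa'$. By (F1), the modules above depend only on the $\Delta$-orbit of $\alpha$, up to compatible isomorphisms. Thus $\rho_\gamma$ is $\Delta$-invariant. It is also $P_\gamma$-invariant.

We call $\alpha$ *small* if $Q$ is small and the defect is less than $\kappa m$. The small elements form finitely many $\Delta$-orbits. A small $\alpha$ is *exceptional* if $Q$ has a nonzero summand $Q_1$, possibly $Q$ itself, with $M_{Q_1}<M_0$. Otherwise it is *ordinary*. From now on slots carry a weight, and we apply the same terms to them.

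**Lemma 5.1.** *If $M_0$ is large enough, then for ordinary $\alpha$ both $\dim B_\alpha/D^0_\alpha$ and $\dim B^0_\alpha/(B^0_\alpha\cap D_\alpha)$ equal $\rho_\gamma(\alpha)c_Aw^\beta+O(w^{\beta-1})$.*

*Proof.* Up to isomorphism, only finitely many modules arise from small elements and their summands. By (F2), they are all generated in weights at most some $w_0$. Take $M_0\ge mw_0/k$. For every summand $\alpha_i=(w_i,Q_i)$ of an ordinary $\alpha$, the modules $\mathcal B_{\alpha_i}$ and $\mathcal B^0_{\alpha_i}$ are then generated in weights at most $w_i$. Since $A$ is generated in weight $\kappa'$, the spaces $D_\alpha$ and $D_\alpha^0$ are the full weight $w$ parts of $\mathcal D_\alpha$ and $\mathcal D_\alpha^0$.

Multiplication by a nonzero cusp form in $A$ shows that $\mathcal B_\alpha/\mathcal B^0_\alpha$ and $\mathcal D_\alpha/\mathcal D^0_\alpha$ are torsion modules. So both dimensions are values of Hilbert functions of modules of rank $\rho_\gamma(\alpha)$, taken from a finite list. ∎

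Put $\operatorname{ar}(Q)=\pi/\sqrt{\det Q}$ if $Q$ is definite, and $\operatorname{ar}(Q)=n_0/\mu$ if $Q$ has rank one and content $\mu$. Define
$$c'=\frac{6m}{\pi^2k\,[\Gamma_1:\Delta]}\sum_{\gamma\in\mathcal C}\frac1{\iota_\gamma}\sum_{\substack{\alpha=(w,Q)\text{ small}\\ \bmod\Delta}}\rho_\gamma(\alpha)\operatorname{ar}(Q).\tag{5.1}$$

**Lemma 5.2.** *There are $O(L)$ small slots of weight at most $L$, of which $O(\sqrt L)$ are exceptional. The sum of $\rho_\gamma$ over the ordinary ones is $c'L+O(\sqrt L\log L)$.*

*Proof.* Fix a small orbit. On it, the bound $w\le L$ means $M\le X$ with $X=mL/k+O(1)$. We first count its elements modulo the translation $x\mapsto x+n_0$.

For a definite orbit with representative $Q$, the elements $Q[U]$ correspond to the second columns $v$ of $U$. These are the primitive vectors $v\equiv(0,1)\bmod n_0$ with $Q[v]\le X$. For a degenerate orbit, the elements $\mu(q\eta-p\xi)^2$ correspond to the primitive vectors $(p,q)$ in a fixed class modulo $n_0$, with $\mu q^2\le X$ and $0\le p/q<n_0$.

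In both cases the region has area $\operatorname{ar}(Q)X$. Möbius inversion gives the count
$$\frac{6n_0}{\pi^2[\Gamma_1:\Delta]}\operatorname{ar}(Q)\,X+O(\sqrt X\log X).$$
When we sum over all orbits, each regular slot is counted $\iota_\gamma n_0$ times. Only finitely many small slots are not regular.

It remains to count the exceptional slots. A degenerate one has bounded index, since its summands are proportional to it. For a definite one, $v$ satisfies $Q_1[v]<M_0$ for one of finitely many nonzero forms $Q_1\ge0$. This confines $v$ to a strip of bounded width and leaves $O(\sqrt L)$ possibilities. ∎

### 5.2. Counting generators

**Theorem 5.3.** *Theorem 1 holds with $c=c_Ac'/(\beta+1)$.*

*Proof.* By Lemmas 5.1 and 5.2 and partial summation, either dimension in Lemma 5.1, summed over the ordinary slots of weight at most $L$, gives
$$cL^{\beta+1}+O(L^{\beta+1/2}\log L).\tag{5.2}$$

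*Step 1: the lower bound.* The coefficient of a decomposable form at $(\gamma,\alpha)$ lies in $D_\alpha$. By Proposition 4.2, we can prescribe cusp forms independently as the coefficients at all ordinary slots of a given bidegree. Hence
$$\operatorname{gen}(w,M)\ge\sum_{\text{ordinary slots}}\dim B^0_\alpha/(B^0_\alpha\cap D_\alpha).\tag{5.3}$$
So $\mathcal N(L)$ is at least (5.2).

For the upper bound we may ignore finitely many bidegrees. We may also ignore $M=0$, since the ring of modular forms is finitely generated. Write $V=J_{w,M}(\Gamma)$ and $D=V\cap R_+^2$. Consider the filtration $V\supset V'\supset V^{\rm cusp}$, where $V'$ consists of the forms whose exponents all have rank at least $g$. Equivalently, their coefficients at degenerate slots are cusp forms.

*Step 2: the quotient $V/V'$.* We claim that
$$\sum_{0<M\le mL/k}\ \max_{w\le L}\dim(V/V')\ll L^{\beta+1/2}.\tag{5.4}$$
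For $g=1$ we have $V=V'$. For $g\ge2$, a form lies in $V'$ exactly when $(f|\gamma)_Q=0$ for all $\gamma\in\Gamma_g$ and all ternary $Q$ of rank one. It suffices to take
$$Q=\mu(q\eta-p_1\xi_1-p_2\xi_2)^2,\qquad0\le p_i<q,\quad\mu\in\tfrac1N\mathbb Z,\quad\mu q^2=M.$$
The number of such forms with $M\ll L$ is $\ll\sum_{q\ll\sqrt L}q^2\cdot L/q^2\ll L^{3/2}$. By (F3), and (F4) in degree $g-2$, each coefficient lies in a space of dimension $O(L^{\beta-1})$. This proves (5.4).

*Step 3: defect at least $\kappa m$.* Here $(w-\kappa,M)\in\Sigma$, and the forms $\theta_j(Z,0)$ lie in $R_+$. We claim that $V'\subset D$ once $w\ge(d+2)\kappa+g+3$.

Let $f\in V'$. By (F3) and Lemma 3.1 in degree $g-1$, each degenerate coefficient of $f$ has the form $\sum\theta_j'(Z',0)h_j$ with cusp forms $h_j$. For $g=1$ this is trivial. Average and extend the $h_j$ as in Lemma 4.5. Subtracting the resulting elements of $D$ from $f$ leaves a cusp form. By Lemma 3.1 in degree $g$, that cusp form lies in $\sum_j\theta_j(Z,0)J_{w-\kappa,M}(\Gamma)$. This proves the claim.

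Some $\theta_j(Z,0)$ has nonzero constant term. It multiplies the ternary coefficients of Step 2 by a nonzero modular form, so it acts injectively on the quotients $V/V'$. Therefore
$$\operatorname{gen}(w,M)\le\dim(V/V')_{w,M}-\dim(V/V')_{w-\kappa,M}.$$
The sum over $w$ telescopes. By (5.4), these bidegrees contribute $O(L^{\beta+1/2})$.

In the remaining bidegrees there are boundedly many $w$ for each $M$. We use
$$\operatorname{gen}(w,M)\le\dim\frac V{V'}+\dim\frac{V'}{V^{\rm cusp}+D\cap V'}+\dim\frac{V^{\rm cusp}}{D\cap V^{\rm cusp}}.\tag{5.5}$$
The first term contributes $O(L^{\beta+1/2})$ by (5.4). By (F2) and Lemma 5.2, the spaces $B_\alpha$ at exceptional slots have total dimension $O(L^{\beta+1/2})$.

*Step 4: degenerate slots.* The quotient $V'/V^{\rm cusp}$ embeds in the sum, over the degenerate slots, of the spaces of $P_{\gamma,Q}$-invariant cusp forms. At an ordinary slot, the image of $D\cap V'$ contains $D_\alpha^0$, by Lemma 4.3 and Remark 4.4. The extensions needed here exist because all summands with $Q_i\neq0$ are regular and have weight at least $g+3$.

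At a slot of content $\mu>C$, the image contains every $\phi$ for which $\phi^*$ is $C$-deep, by Lemma 4.5. We bound the codimension with Lemma 3.5 in degree $g-1$. For given $q$ and $\mu$ there are $O(q)$ slots, and $\mu\ll L/q^2$. The total codimension is thus
$$\ll\sum_{r=1}^{g-1}L^{\binom{g-r}2}\sum_{q\ll\sqrt L}q\,(L/q^2)^{(r+1)/2}\ll L^\beta\log L,$$
since $\binom{g-r}2\le\beta-r$. So the middle terms of (5.5) add up to at most $\sum\dim B_\alpha/D^0_\alpha+O(L^{\beta+1/2})$, with the sum taken over the ordinary degenerate slots.

*Step 5: cusp forms.* Map $V^{\rm cusp}$ to the sum of the $B_\alpha$ over the small definite slots. At an ordinary definite slot, the products of Lemma 4.3 and Remark 4.4 have no degenerate coefficients, so they are cusp forms. The image of $D\cap V^{\rm cusp}$ therefore contains $D^0_\alpha$.

A form in the kernel that satisfies the conditions of Lemma 3.5 for $2\le r\le g$ is $C$-deep. It lies in $D$ by Theorem 3.4. These conditions have total codimension
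$$\ll\sum_{r=2}^gL^{\binom{g-r+1}2+\frac{r+1}2}\ll L^{\beta+1/2},$$
since $\binom{g-r+1}2\le\beta-r+1$. So the last terms of (5.5) add up to at most $\sum\dim B_\alpha/D_\alpha^0+O(L^{\beta+1/2})$, with the sum taken over the ordinary definite slots. Hence $\mathcal N(L)$ is at most (5.2).

*Step 6: positivity and sharpness.* Fix $\gamma$. Among the elements $\alpha=(w,M\eta^2)\in\Sigma_\gamma$ of defect zero with $M>0$ and $\mathcal B_\alpha\ne0$, choose one with $M$ minimal. Such elements exist, because some $s_{1,j,j}$ has a nonzero coefficient of this shape. In any decomposition of $\alpha$, both summands have defect zero and the same shape, with smaller positive $M$. Hence $\mathcal D_\alpha=0$. As $\mathcal B_\alpha$ is torsion free, $\rho_\gamma(\alpha)>0$. We may assume that $C$ was chosen so that $\alpha$ is small. Then $c>0$.

Let $q\equiv1\bmod n_0$ be a large prime. The forms $M(q\eta-p\xi)^2$ with $n_0\mid p$ and $0<p<q/2$ give $\gg q$ distinct ordinary slots of weight $wq^2$ in the orbit of $\alpha$. By (5.3), $\mathcal N$ jumps by $\gg L^{\beta+1/2}$ at $L=wq^2$. So the error term is not $o(L^{\beta+1/2})$. ∎

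**Remark 5.4.** The theorem holds for every large $C$, whereas $\mathcal N$ does not depend on $C$. The terms of (5.1) are nonnegative. Consequently, every $\alpha$ of defect less than $\kappa m$ with $\rho_\gamma(\alpha)>0$ is small.

## 6. Degrees one and two

In this section $R=\bigoplus_\ell J_{\ell k,\ell m}(\Gamma)$. Then $\Sigma_\gamma$ is the monoid of $Q\in\Lambda_\gamma$ with $m\mid M_Q$. A slot is *irreducible* if $Q$ is not a sum of two nonzero elements of this monoid.

**Theorem 6.1.** *Let $g=1$ and $k\ge4$. Assume that $\Gamma$ is neat, or that $-1\in\Gamma$ and $k$ is even. For all large $\ell$, a form in $J_{\ell k,\ell m}(\Gamma)$ is decomposable if and only if its coefficients at the irreducible slots vanish. Moreover, $\operatorname{gen}(\ell k,\ell m)$ is the number of irreducible slots of index $\ell m$.*

*Proof.* The space $B_{w,Q}$ is spanned by $\mathbf e(\operatorname{tr}Q\mathcal Z)$. So $\rho_\gamma$ is the indicator function of the irreducible elements, and these are small by Remark 5.4.

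Under our assumptions, $\mathbf e(\operatorname{tr}Q\mathcal Z)$ is $P_{\gamma,Q}$-invariant, and every positive weight in $R$ is at least $g+3$. Extensions therefore always exist. Lemma 4.3 then applies to every decomposition of a small form with $M\ge M_0$, including the exceptional ones.

Furthermore $V=V'$, and the sums over $r$ in Steps 4 and 5 are empty. Those steps show that $\operatorname{gen}(\ell k,\ell m)$ is at most the number of irreducible slots. Conversely, the coefficients at these slots vanish on decomposable forms, and they are linearly independent by Proposition 4.2. Both assertions follow. ∎

**Example 6.2.** Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $m=1$. Every integral semidefinite binary form is $\mathrm{GL}(2,\mathbb Z)$-equivalent to one with coefficients $0\le a_1\le a_0\le a_2$. For such a form,
$$a_0\xi^2+a_1\xi\eta+a_2\eta^2=a_1(\xi^2+\xi\eta+\eta^2)+(a_0-a_1)\xi^2+(a_2-a_1)\eta^2 .$$
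Squares of primitive linear forms are irreducible. So is $\xi^2+\xi\eta+\eta^2$: it takes the value $1$ at three pairwise independent vectors, and one of two summands would vanish at two of them.

The irreducible forms are therefore the primitive squares and the forms of discriminant $-3$. Counting them modulo $x_Q\mapsto\pm x_Q+j$ gives Theorem 3. Formula (5.1) yields
$$\mathcal N(L)\sim\Big(\frac3{2\pi^2}+\frac1{\pi\sqrt3}\Big)\frac Lk .$$

**Example 6.3.** Let $\Gamma=\mathrm{Sp}(4,\mathbb Z)$, $m=1$ and $k$ even. Then $c_A=1/12$. Up to $A$-torsion, we may compute $\rho$ with weak Jacobi forms of degree one, even weight and binary index.

Wang and Williams [WW, Section 5] show that, for reduced indices, these forms are generated over $\mathbb C[E_4,E_6]$ by:

- the two forms $\phi_{-2,1},\phi_{0,1}$, with primitive squares as indices;
- two forms of index $\xi^2+\xi\eta+\eta^2$;
- products equivalent to $\phi_{-1,2}(z_1)\phi_{-1,2}(z_2)$.

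By the addition formula for $\wp$, the last product is a constant multiple of
$$\phi_{0,1}(z_1+z_2)\,\phi_{-2,1}(z_1-z_2)-\phi_{-2,1}(z_1+z_2)\,\phi_{0,1}(z_1-z_2).$$
So $\rho=2$ on the irreducible forms of Example 6.2, and $\rho=0$ elsewhere. Theorem 5.3 gives
$$\mathcal N(L)=\Big(\frac3{2\pi^2}+\frac1{\pi\sqrt3}\Big)\frac{L^2}{12k}+O(L^{3/2}\log L).$$
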